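\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{setspace}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}

\title{Aumann Plausibility via Worst-Case Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\onehalfspacing

\begin{abstract}
\citet{Lim} proves that a set of priors is the average of its posterior sets (Aumann plausibility) exactly when it is an average of sets of distributions on the identified sets (partially identified ambiguity). This paper gives a short proof of that theorem under the same hypotheses. We show that each condition is equivalent to a third: a worst-case prior for a loss stays worst-case when the loss is multiplied by a nonnegative function of the reduced-form parameter. Under Aumann plausibility, a worst-case prior stays worst-case after one observation, hence after any number of independent observations, and the law of large numbers then yields the third condition. The random set in the theorem is built directly from the conditional distributions of countably many worst-case priors.
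\end{abstract}

\section{Introduction}

A Bayesian who averages her posteriors over the possible data gets her prior back. A decision maker (DM) with a set of priors may get back more than she started with, because the average can combine posteriors that come from different priors. \citet{Lim} calls a prior set \emph{Aumann plausible} when no such enlargement occurs. Theorem~1 of that paper shows that the property is equivalent to \emph{partially identified ambiguity}: the DM holds a single belief about the reduced-form parameter, and her beliefs within different identified sets can be chosen independently of one another. The theorem determines when the conditional $\Gamma$-minimax criterion respects the DM's original prior set.

The harder direction starts from Aumann plausibility. That condition concerns one noisy observation, whereas the conclusion concerns the reduced-form parameter itself. The original proof bridges the two by determining all the weight functions with which priors can be mixed. It then represents a closed decomposable family of kernels as the selections of a random set. This takes five auxiliary lemmas, and the converse is proved by a separate argument.

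We follow a single worst-case prior instead. A one-line inequality shows that, under Aumann plausibility, a prior that maximizes the expectation of a loss still does so after the loss is multiplied by the likelihood of an event (Lemma~\ref{lem:mix}). The product is again a loss, so the inequality can be repeated, and repeating it amounts to replicating the experiment. Replications reveal the reduced-form parameter, so the prior is worst-case within the identified sets (Lemma~\ref{lem:rep}). We call this property \emph{stability of worst cases}. Partially identified ambiguity implies it by the same one-line inequality, and it implies both of Lim's conditions by separation of convex sets (Theorem~\ref{thm:main}).

\subsection{Related Literature}

The equivalence we prove is due to \citet{Lim}, whose proof is the only earlier one we know. It builds on the prior sets of \citet{GK} and the rectangularity of \citet{ES}. We keep two ideas from that proof. One is its opening step, which joins two posteriors along an event in the data (Lemma~A.1 there). The other is to generate the random set from countably many kernels, as in a Castaing representation. Both are carried out in full below, and no result of that paper is assumed.

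The other ingredients also have precedents. That an optimum over a decomposable family is optimal pointwise is a familiar principle in the theory of integral functionals \citep{HU}. That worst-case posteriors need not share a prior is a known source of time inconsistency \citep[e.g.,][]{EJ}. Lemma~\ref{lem:rep} is classical in substance. For binary data, its proof is the Bernstein polynomial argument associated with the Hausdorff moment problem and de Finetti's theorem (\citealp[Chapter~VII]{Feller}; \citealp{DF}), and recovering a parameter from replications is the idea behind the consistency theorem of \citet{Doob}. Our contribution is to reduce Lim's theorem to this lemma by way of worst-case priors.

Section~\ref{sec:example} runs the argument with two identified sets. Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} compares the two proofs, and Section~\ref{sec:conclusion} closes. The complete proof is in Appendix~\ref{app:proofs}.

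\section{Motivating Example} \label{sec:example}

\subsection{Two Identified Sets}

We borrow the example of \citet[Section~2]{Lim}. The parameter lies in $\Theta_-=[-3,-1]$ or in $\Theta_+=[1,3]$. A signal in $\{y_1,y_2\}$ equals $y_1$ with probability $w(\theta)$, where $w=p>\frac12$ on $\Theta_-$ and $w=1-p$ on $\Theta_+$. Every prior in the closed convex set $\Pi_0$ gives mass $\frac12$ to each interval. Aumann plausibility then reads $\Pi_0=\frac12\Pi_{y_1}+\frac12\Pi_{y_2}$, where $\Pi_y$ is the set of posteriors after $y$.

Suppose this equality holds, and let $\pi^*$ maximize the expectation of a continuous loss $f$ over $\Pi_0$. For a competing prior $\pi\in\Pi_0$, consider its shortfall on each interval,
\[
    d_\pm=\int_{\Theta_\pm} f\,d\pi^*-\int_{\Theta_\pm} f\,d\pi .
\]
The optimality of $\pi^*$ gives $d_-+d_+\ge0$. By Aumann plausibility, $\frac12\pi_{y_1}+\frac12\pi^*_{y_2}=w\pi+(1-w)\pi^*$ is another competitor, and its shortfalls are $pd_-$ and $(1-p)d_+$. After $n$ repetitions,
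\[
    p^n d_-+(1-p)^n d_+\ge0 .
\]
Dividing by $p^n$ and letting $n\to\infty$ gives $d_-\ge0$. Exchanging the two signals gives $d_+\ge0$. So $\pi^*$ is worst-case on each identified set separately.

\subsection{A Moment Restriction}

Now let $\Pi_0$ consist of all priors with mean zero and mass $\frac12$ on each interval. Each of them is worst-case for $f(\theta)=-\theta$. Taking $\pi^*$ uniform on $\{-3,3\}$ and $\pi$ uniform on $\{-1,1\}$ gives $d_+=-1$. This recovers Lim's observation that the set is not Aumann plausible.

\section{Model} \label{sec:model}

\subsection{Preliminaries}

The setting is that of \citet[Theorem~1]{Lim}. The parameter space $\Theta\subseteq\R^d$ is compact, and the data space $Y\subseteq\R^m$ is a Borel set with Borel $\sigma$-algebra $\mathcal Y$. Spaces $\Delta(\cdot)$ of Borel probability measures carry the weak topology, and $\pi(f)$ abbreviates $\int f\,d\pi$.

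The likelihood defines a continuous map $\varphi:\Theta\to\Delta(Y)$ by $\varphi(\theta)=\ell(\cdot\mid\theta)$. Its image $\Phi$ is the canonical reduced-form space, denoted $\Phi_\ell$ by Lim. Thus each $\phi\in\Phi$ is itself a distribution on $Y$. Its identified set $\varphi^{-1}(\phi)$ is closed, so the set $\Delta(\phi)$ of distributions concentrated there is closed and convex. We regard functions on $\Phi$ as functions on $\Theta$ by composing them with $\varphi$.

The likelihood has a jointly measurable density $\ell(y\mid\theta)$ with respect to a $\sigma$-finite measure. As in \citet[Section~3.3]{Lim}, the density depends on $\theta$ only through $\varphi(\theta)$. For $y\in Y$ and $A\in\mathcal Y$, we therefore have Borel functions on $\Phi$ given by
\[
    \ell_y(\phi):=\ell(y\mid\phi), \qquad \ell_A(\phi):=\phi(A).
\]

The prior set $\Pi_0\subseteq\Delta(\Theta)$ is nonempty, closed and convex, and hence compact. It is \emph{consistent} with $\ell$ if all its members induce the same predictive distribution $\mu\in\Delta(Y)$, which we assume throughout. The posterior of $\pi\in\Pi_0$ is given by $\pi_y(f)=\pi(\ell_yf)/\pi(\ell_y)$ whenever $0<\pi(\ell_y)<\infty$, and so for $\mu$-almost every $y$. By Fubini's theorem, for every bounded Borel $f$,
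\begin{equation} \label{eq:bayes}
    \int_A\pi_y(f)\,\mu(dy)=\pi(\ell_Af), \qquad A\in\mathcal Y .
\end{equation}
Let $\bP_Y(y)=\Pi_y$ be the set of posteriors at $y$ of the members of $\Pi_0$.

\subsection{Partial Identification}

Let $\bP$ be a correspondence from a probability space $(X,\rho)$ to $\Delta(\Theta)$. It is \emph{measurable} if $\{x:\bP(x)\cap U\ne\emptyset\}$ is measurable for every open $U$. A \emph{selection} is a probability kernel $x\mapsto q_x$ with $q_x\in\bP(x)$ almost surely. The \emph{Aumann expectation} $\E_\rho[\bP]$ is the set of integrals $\int q_x\,\rho(dx)$ of selections. The next two definitions are Lim's.

\begin{definition}[Partially Identified Set]
    For $\rho_0\in\Delta(\Phi)$, we call $\Pi_0$ partially identified by $(\rho_0,\Phi)$ when $\Pi_0=\E_{\rho_0}[\bP_\Phi]$ for some measurable correspondence $\bP_\Phi$ whose value at $\rho_0$-almost every $\phi$ is a closed convex subset of $\Delta(\phi)$.
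\end{definition}

\begin{definition}[Aumann Plausibility]
    We call $(\Pi_0,\ell)$ Aumann plausible when $\E_\mu[\bP_Y]=\Pi_0$.
\end{definition}

Taking $A=Y$ in \eqref{eq:bayes} shows that $\Pi_0\subseteq\E_\mu[\bP_Y]$ always holds. Only the opposite inclusion can fail.

\subsection{Standard Facts}

Beyond basic measure theory, we use three textbook results. Fix a sequence $(f_n)_{n\ge1}$ that is dense in $C(\Theta)$ for the supremum norm.

\begin{enumerate}[label=(F\arabic*)]
    \item \label{F:sep} \emph{Separation.} If $K\subseteq\Delta(\Theta)$ is nonempty, closed and convex, then $\eta\in\Delta(\Theta)$ lies in $K$ if and only if $\eta(f_n)\le\max_{q\in K}q(f_n)$ for all $n$. This is the Hahn--Banach theorem together with the density of $(f_n)$.

    \item \label{F:dis} \emph{Disintegration.} If $\pi\in\Delta(\Theta)$ and $\rho=\pi\circ\varphi^{-1}$, then $\pi=\int q^\pi_\phi\,\rho(d\phi)$ for a probability kernel $q^\pi$ with $q^\pi_\phi\in\Delta(\phi)$ for $\rho$-almost every $\phi$ \citep[Theorem~1]{CP}.

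    \item \label{F:lln} \emph{Law of large numbers.} The empirical distributions of an i.i.d.\ sequence with law $\phi\in\Delta(Y)$ converge weakly to $\phi$ almost surely \citep{Var}.
\end{enumerate}

\section{Theoretical Results} \label{sec:results}

\subsection{Worst-Case Priors}

A prior $\pi^*\in\Pi_0$ is \emph{worst-case} for a bounded Borel function $f:\Theta\to\R$ if $\pi(f)\le\pi^*(f)$ for all $\pi\in\Pi_0$. By compactness, every continuous $f$ has a worst-case prior.

\begin{definition}[Stable Worst Cases]
    The set $\Pi_0$ has stable worst cases if, for every $f\in C(\Theta)$ and every bounded Borel $g:\Phi\to[0,\infty)$, each prior that is worst-case for $f$ is also worst-case for $gf$.
\end{definition}

The first lemma is the step that was repeated in Section~\ref{sec:example}. We write $w\pi$ for the measure with density $w$ with respect to $\pi$.

\begin{lemma} \label{lem:mix}
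    Let $w:\Phi\to[0,1]$ be a Borel function such that $w\pi+(1-w)\pi'\in\Pi_0$ for all $\pi,\pi'\in\Pi_0$. Then a prior that is worst-case for a bounded Borel $f$ is also worst-case for $wf$.
\end{lemma}
\begin{proof}
    Given in Appendix~\ref{pf:mix}.
\end{proof}

In the example, a long run of one signal singled out an identified set. In general, the empirical distribution of a long sample does this job.

\begin{lemma} \label{lem:rep}
    Let $\nu$ be a finite signed Borel measure on $\Phi$. If
    \[
        \int_\Phi\phi(A_1)\cdots\phi(A_n)\,\nu(d\phi)\ge0
    \]
    for all $n\ge1$ and all $A_1,\dots,A_n\in\mathcal Y$, then $\nu\ge0$.
\end{lemma}
\begin{proof}
    Given in Appendix~\ref{pf:rep}.
\end{proof}

\subsection{Main Equivalence}

The equivalence of the first two statements below is Theorem~1 of \citet{Lim}.

\begin{theorem} \label{thm:main}
    For compact $\Theta$ and a nonempty closed convex prior set $\Pi_0$ consistent with $\ell$, these three statements are equivalent:
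    \begin{enumerate}
        \item $\Pi_0$ is partially identified by $(\rho_0,\Phi)$ for some $\rho_0\in\Delta(\Phi)$.
        \item $(\Pi_0,\ell)$ is Aumann plausible.
        \item $\Pi_0$ has stable worst cases.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Given in Appendix~\ref{pf:main}.
\end{proof}

Under the first statement, Lemma~\ref{lem:mix} applies to every weight $w$. Under the second, it applies to the weights $\ell_A$, and Lemma~\ref{lem:rep} shows that these are enough. Conversely, stability with $g=\ell_y$ identifies a worst-case posterior, and stability with indicator functions identifies a worst-case distribution on each identified set. In both cases the worst cases average to a member of $\Pi_0$, and separation finishes the proof.

\section{Discussion} \label{sec:discussion}

\subsection{Comparison with the Original Proof}

The argument is shorter than that of \citet{Lim} in three places.

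\paragraph{From one observation to the reduced form}
The original proof establishes five closure properties of the class of admissible weights. It then iterates the polynomial $3x^2-2x^3$ to produce indicator functions, and uses a $\sigma$-algebra argument to reach every Borel subset of $\Phi$ (Lemmas~A.2 and~A.3 there). We need only the sign of one measure, and a sign can be checked on rectangles. The law of large numbers is the one tool we use that the original proof does not.

\paragraph{Constructing the random set}
The original proof shows that the family of conditional kernels is decomposable and closed under convergence in probability. It takes a dense sequence in that topology and recovers every selection by pasting and two successive limits (Lemmas~A.4 and~A.5 there, with the surrounding text). We need no topology on kernels and approximate no selections. Both inclusions in $\Pi_0=\E_{\rho_0}[\bP_\Phi]$ follow from the single inequality~\eqref{eq:dom}.

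\paragraph{Deriving Aumann plausibility}
The original proof describes each posterior set as an Aumann expectation (Lemma~2 there) and invokes the interchange of support functions with Aumann expectations. We need neither result, because the posterior of a worst-case prior is already a maximizing selection.

\subsection{Closure Conventions}

Some authors define the Aumann expectation as the closure of the set of integrals of selections. Theorem~\ref{thm:main} holds under that definition too. The second statement is unchanged, since either version says that every integral lies in the closed set $\Pi_0$. The proof of $3\Rightarrow1$ shows that the set of integrals is exactly $\Pi_0$, so closing it has no effect. In $1\Rightarrow3$, take $w$ continuous. Then $w\pi+(1-w)\pi'$ is weakly continuous in $(\pi,\pi')$, so the hypothesis of Lemma~\ref{lem:mix} passes to the closure. The measure $\nu$ in \eqref{eq:nu} therefore satisfies $\nu(w)\ge0$ for every continuous $w:\Phi\to[0,1]$, which gives $\nu\ge0$ and hence stability.

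One may also replace each $\Pi_y$ by its closed convex hull. The proof uses only that $\Pi_y$ contains the posteriors and that its members obey the bound \eqref{eq:post}, and the hull has both properties.

\section{Conclusion} \label{sec:conclusion}

Aumann plausibility says that a worst-case prior stays worst-case once the data are seen. Partially identified ambiguity says that it stays worst-case once the reduced-form parameter is known. The second property implies the first because the likelihood depends only on the reduced form. The first implies the second because the experiment can be replicated until the reduced form is revealed.

\appendix

\section{Omitted Proofs} \label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:mix}} \label{pf:mix}

Let $\pi^*$ be worst-case for $f$, and let $\pi\in\Pi_0$. Since $w\pi+(1-w)\pi^*\in\Pi_0$, we have $\pi(wf)+\pi^*((1-w)f)\le\pi^*(f)$. That is, $\pi(wf)\le\pi^*(wf)$. \hfill$\blacksquare$

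\subsection{Proof of Lemma~\ref{lem:rep}} \label{pf:rep}

The signed measure $Q_n:=\int\phi^{\otimes n}\,\nu(d\phi)$ on $Y^n$ is nonnegative on measurable rectangles by hypothesis. Their finite disjoint unions form an algebra, so $Q_n\ge0$ by the monotone class theorem. Let $e_n:Y^n\to\Delta(Y)$ send a sample to its empirical distribution. For every bounded continuous $g:\Delta(Y)\to[0,\infty)$, \ref{F:lln} and bounded convergence give
\[
    0\le\int_{Y^n}g(e_n)\,dQ_n=\int_\Phi\left(\int_{Y^n}g(e_n)\,d\phi^{\otimes n}\right)\nu(d\phi)\longrightarrow\int_\Phi g\,d\nu .
\]
Thus $\nu$, viewed as a signed measure on the metrizable space $\Delta(Y)$, gives a nonnegative integral to every bounded continuous $g\ge0$. Hence $\nu\ge0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}} \label{pf:main}

$(1\Rightarrow3)$ Let $w:\Phi\to[0,1]$ be Borel, and let $\pi,\pi'\in\Pi_0$ be the integrals of selections $q,q'$ of $\bP_\Phi$. By convexity, $w(\phi)q_\phi+(1-w(\phi))q'_\phi$ is a selection. Because $q_\phi$ and $q'_\phi$ are concentrated on $\varphi^{-1}(\phi)$, its integral is $w\pi+(1-w)\pi'$, which therefore lies in $\Pi_0$. So Lemma~\ref{lem:mix} applies to $w$, and every bounded Borel $g\ge0$ is a positive multiple of such a $w$.

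\medskip
\noindent$(2\Rightarrow3)$ Let $A\in\mathcal Y$ and $\pi,\pi'\in\Pi_0$. The kernel equal to $\pi_y$ on $A$ and to $\pi'_y$ off $A$ is a selection of $\bP_Y$. By \eqref{eq:bayes}, its integral is $\ell_A\pi+(1-\ell_A)\pi'$, which therefore lies in $\Pi_0$. So Lemma~\ref{lem:mix} applies to every $\ell_A$.

Let $\pi^*$ be worst-case for $f\in C(\Theta)$. By $n$ applications of Lemma~\ref{lem:mix}, it is worst-case for $\ell_{A_1}\cdots\ell_{A_n}f$, for any $A_1,\dots,A_n\in\mathcal Y$. This says that, for each $\pi\in\Pi_0$, the signed measure
\begin{equation} \label{eq:nu}
    \nu(B):=\pi^*(\1_Bf)-\pi(\1_Bf), \qquad B\subseteq\Phi\text{ Borel},
\end{equation}
satisfies the hypothesis of Lemma~\ref{lem:rep}. Hence $\pi^*(gf)-\pi(gf)=\nu(g)\ge0$ for every bounded Borel $g\ge0$.

\medskip
For the two remaining implications, assume that worst cases are stable. Every prior in $\Pi_0$ is worst-case for $f=1$, and hence for $\1_B$ for every Borel $B\subseteq\Phi$. All priors in $\Pi_0$ therefore have the same reduced-form marginal, which we call $\rho_0$. For each $n$, choose a prior $\pi^n$ that is worst-case for $f_n$.

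\medskip
\noindent$(3\Rightarrow2)$ The denominator $\pi(\ell_y)=\rho_0(\ell_y)$ in Bayes' rule is the same for all $\pi\in\Pi_0$, and it lies in $(0,\infty)$ for $\mu$-almost every $y$. Fix such a $y$. Stability with $g=\min\{\ell_y,k\}$ gives $\pi(\ell_yf_n)\le\pi^n(\ell_yf_n)$ for all $\pi\in\Pi_0$, by dominated convergence as $k\to\infty$. Dividing by the common denominator,
\begin{equation} \label{eq:post}
    \eta(f_n)\le\pi^n_y(f_n) \qquad\text{for all }\eta\in\Pi_y\text{ and all }n.
\end{equation}
Any selection $y\mapsto\eta_y$ of $\bP_Y$ therefore satisfies $\int\eta_y(f_n)\,\mu(dy)\le\pi^n(f_n)$ for all $n$, by \eqref{eq:bayes}. Its integral lies in $\Pi_0$ by \ref{F:sep}. Thus $\E_\mu[\bP_Y]\subseteq\Pi_0$, and the reverse inclusion always holds.

\medskip
\noindent$(3\Rightarrow1)$ Disintegrate each $\pi\in\Pi_0$ as in \ref{F:dis}, and write $q^n$ for the kernel of $\pi^n$. Since $\pi(\1_Bf_n)=\int_Bq^\pi_\phi(f_n)\,\rho_0(d\phi)$, stability with $g=\1_B$ for all Borel $B$ shows that, for each $\pi\in\Pi_0$,
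\begin{equation} \label{eq:dom}
    q^\pi_\phi(f_n)\le q^n_\phi(f_n)\quad\text{for all }n, \qquad\rho_0\text{-almost surely}.
\end{equation}
Define
\[
    \bP_\Phi(\phi):=\overline{\operatorname{conv}}\,\{q^n_\phi:n\ge1\}.
\]
Its values are closed and convex, and they are contained in $\Delta(\phi)$ almost surely. It is measurable, because $\bP_\Phi(\phi)$ meets an open set exactly when one of the countably many rational convex combinations of the $q^n_\phi$ lies in that set.

If $\pi\in\Pi_0$, then \eqref{eq:dom} and \ref{F:sep} give $q^\pi_\phi\in\bP_\Phi(\phi)$ almost surely. Hence $\Pi_0\subseteq\E_{\rho_0}[\bP_\Phi]$.

Conversely, apply \eqref{eq:dom} to the countably many priors $\pi^k$. Outside a single null set, $q^k_\phi(f_n)\le q^n_\phi(f_n)$ for all $k$ and $n$, and this bound passes from the $q^k_\phi$ to their closed convex hull. So every selection $q$ of $\bP_\Phi$ satisfies
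\[
    \int_\Phi q_\phi(f_n)\,\rho_0(d\phi)\le\int_\Phi q^n_\phi(f_n)\,\rho_0(d\phi)=\pi^n(f_n) \qquad\text{for all }n.
\]
Its integral lies in $\Pi_0$ by \ref{F:sep}. Hence $\E_{\rho_0}[\bP_\Phi]=\Pi_0$. \hfill$\blacksquare$

\end{document}
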